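\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\Gt}{\widetilde{G}}

\title{The Largest Mutual Information of Linear Space-Time Block Codes and the Optimality of Quasi-Orthogonal Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-orthogonal space-time block codes (QSTBC) of rate one achieve much, but not all, of the mutual information of a channel with one receive antenna. We ask how much any linear code of a given rate can achieve, with any delay, any number of transmit antennas and an optimal detector. First, we prove that the QSTBC maximizes the ergodic mutual information at every signal-to-noise ratio (SNR) among all balanced rate-one codes, i.e., codes with orthogonal dispersion matrices of equal norm and uniform power over time. A balanced code attains the maximum if and only if its equivalent channel has constant eigenvectors and every eigenmode sees exactly two antennas. The same maximum holds for all rate-one codes built from Alamouti blocks, with any power allocation. Furthermore, we give bounds that assume no structure at all. With one receive antenna, no linear code of rate $R\ge1/2$ exceeds the capacity of $6R$ transmit antennas, while the stacked Alamouti code attains that of $2R$. Hence no rate-one code gains more than $0.27$ bit over the QSTBC. Finally, for $n_R$ receive antennas and integer $R$, we determine the best mutual information of all linear codes to within $\frac32+\frac12\ln n_R$ nats, uniformly in the SNR.
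\end{abstract}

\section{Introduction}
The capacity of a multiple-input multiple-output (MIMO) Rayleigh fading channel is known in closed form~\cite{Telatar}. Practical transmitters use a linear space-time block code, whose symbol rate is kept low so that detection remains simple. How much mutual information this restriction costs is a basic question of space-time coding.

The Alamouti scheme~\cite{Alamouti} loses nothing for two transmit antennas and one receive antenna. Complex orthogonal designs~\cite{TJC} for more antennas have rate at most $3/4$~\cite{WangXia}. QSTBC~\cite{Jafarkhani,TBH,PF} restore rate one, and Papadias and Foschini~\cite{PF} observed that they come close to the outage mutual information of the channel. Sezgin and Oechtering~\cite{SO} determined their equivalent channel for $n_T=2^n$ antennas. Its eigenvectors are constant and its eigenvalues are independent chi-square variables, so that symbol-by-symbol detection suffices after precoding (see also~\cite{SPP}). The stacked Alamouti code of higher rate was analyzed in~\cite{SH}, and Alamouti modulation over random beams in~\cite{DE}.

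These works evaluate particular codes. Hassibi and Hochwald~\cite{HH} posed the general problem of maximizing the mutual information over all linear codes of a given rate. The problem is not convex, and they treated it numerically. Asymptotic design rules were given in~\cite{GD}. Upper bounds are available for codes with symbolwise decoding~\cite{TMU}, and there is a concavity bound that is attained under an orthogonality condition~\cite{LRV}. To our knowledge, it has remained unknown whether the loss of the QSTBC could be removed by another rate-one code with longer delay and joint detection.

Let $C_r(\rho)$ be the ergodic capacity at SNR $\rho$ with $r$ transmit antennas and one receive antenna. The QSTBC achieves $C_2(\rho)$. Our results for one receive antenna are the following.
\begin{itemize}
\item No balanced rate-one code exceeds $C_2(\rho)$. The two properties found in~\cite{SO}, constant eigenvectors and two antennas per eigenmode, characterize the codes that attain it (Theorem~\ref{th:bal}).
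\item The bound $C_2(\rho)$ also holds, without any condition on the power allocation, for self-conjugate rate-one codes. These include all codes built from Alamouti blocks (Theorem~\ref{th:sc}).
\item Every linear code of rate $R\ge1/2$ achieves at most $C_{6R}(\rho)$. Rate-one codes that use no conjugation achieve at most $C_1(\rho)$, which is sharp (Theorem~\ref{th:all}).
\end{itemize}
From the first result we obtain statements on the outage and the worst-case mutual information. For several receive antennas we show the following.
\begin{itemize}
\item No linear code of integer rate $R$ improves on spatial multiplexing over $R$ antennas by more than $\frac32+\frac12\ln n_R$ nats (Theorem~\ref{th:mimo}).
\end{itemize}
We do not determine the exact maximum over completely unrestricted rate-one codes. We show that it lies between $C_2(\rho)$ and $C_6(\rho)$.

The proofs use Gaussian integration by parts for resolvents, a standard tool of random matrix theory~\cite{PS}. Our balance condition is the doubly stochastic normalization of operator scaling~\cite{Gurvits}. The new ingredients are a sharp bound on the Laplacian of the mutual information and a maximum principle over the space of codes.

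Section~\ref{sec:model} contains the system model and Section~\ref{sec:codes} the classes of codes. Section~\ref{sec:channel} develops the properties of the equivalent channel, which are applied in Section~\ref{sec:perf}. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{System model}\label{sec:model}
With $n_T$ transmit antennas, $n_R$ receive antennas and delay $T$, the received matrix is
\[
Y=XH+N,\qquad X=\sum_{k=1}^d x_kA_k,\qquad A_k\in\mathbb C^{T\times n_T}.
\]
The noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. Unless stated otherwise, so are the entries of $H=[h_1,\dots,h_{n_R}]$. Only the receiver knows $H$. The real symbols $x_k$ are i.i.d.\ $\mathcal N(0,1/2)$. Any precoder is absorbed in the dispersion matrices $A_k$, so this choice loses no generality for upper bounds on the mutual information. The rate and the SNR are
\[
R=\frac d{2T},\qquad \rho=\frac1{2T}\sum_k\|A_k\|^2 ,
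\]
where $\|\cdot\|$ is the Euclidean (Frobenius) norm. We assume $\rho>0$.

For $h\in\mathbb C^{n_T}$ with coordinates $h^1,\dots,h^{n_T}$, put
\[
B(h)=[A_1h,\dots,A_dh]=\sum_a h^aB_a,\qquad
Z(h)=\begin{bmatrix}\operatorname{Re}B(h)\\ \operatorname{Im}B(h)\end{bmatrix},\qquad S(h)=Z(h)^TZ(h).
\]
Here $Z(h)$ is the real equivalent channel, and $S(h)=\operatorname{Re}(B^HB)$ is the channel after matched filtering. The mutual information in nats per channel use is
\[
\MI=\frac1{2T}\ln\det\Big(I+\sum_{j=1}^{n_R}S(h_j)\Big).
\]
For real $r>0$, let $g_r$ be a Gamma variable with shape $r$ and mean one, and put $C_r(\rho)=\E\ln(1+\rho g_r)$. For integer $r$, this is the capacity of the $r\times1$ channel~\cite{Telatar}.

\section{Classes of codes}\label{sec:codes}
The distribution of power over symbols and over time is described by
\[
K=\sum_aB_a^HB_a=\big(\tr A_k^HA_l\big)_{k,l},\qquad L=\sum_aB_aB_a^H=\sum_kA_kA_k^H .
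\]
Both matrices have trace $2T\rho$, and $\E S(h)=\operatorname{Re}K$. We distinguish three classes.
\begin{itemize}
\item A rate-one code is \emph{balanced} if $K=\rho I$ and $L=2\rho I$. The symbols then have equal power and are orthogonal on average over the channel, and $\E XX^H=\rho I$. No orthogonality is required for an individual channel realization.
\item A code is \emph{self-conjugate} if there are unitary matrices $P,Q$ with $\overline{A_k}=PA_kQ$ for all $k$.
\item A code is \emph{complex-linear} if $d$ is even and $A_{2k}=iA_{2k-1}$, i.e., if $X$ is linear in $d/2$ complex symbols.
\end{itemize}

\begin{example}
In the QSTBC of~\cite{SO}, every symbol occurs once in each row and each column, and half of the rows are conjugated. Hence the code is balanced. It is shown in~\cite{SO} that for $n_R=1$
\begin{equation}\label{eq:Q}
\MI=\frac2{n_T}\sum_{j=1}^{n_T/2}\ln\Big(1+\frac\rho2\|\Pi_jh\|^2\Big)
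\end{equation}
with fixed, mutually orthogonal projections $\Pi_j$ of rank two. Thus $\E\MI=C_2(\rho)$.
\end{example}

\begin{example}
Suppose that $X$ consists of blocks $\left[\begin{smallmatrix}u&v\\-\bar v&\bar u\end{smallmatrix}\right]$, where $u$ and $v$ are arbitrary real-linear functions of the symbols that may differ from block to block. Then the code is self-conjugate, with $P$ and $Q^{-1}$ block diagonal with blocks $\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The codes of~\cite{Jafarkhani,TBH} are of this form, with any linear precoding.
\end{example}

\section{Properties of the equivalent channel}\label{sec:channel}
Throughout this section there is a single channel vector $h$. We write
\[
G=(I+Z^HZ)^{-1},\qquad \Gt=(I+ZZ^H)^{-1}.
\]

\subsection{The Laplacian of the mutual information}
Let $\Delta=\sum_a\partial^2/\partial h^a\partial\overline{h^a}$, which is one quarter of the Euclidean Laplacian. Let
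$\widehat L=\left[\begin{smallmatrix}\operatorname{Re}L&-\operatorname{Im}L\\ \operatorname{Im}L&\operatorname{Re}L\end{smallmatrix}\right]$ be the real form of $L$.

\begin{lemma}\label{lem:lap}
If $K$ is real, then at every $h$
\begin{equation}\label{eq:lap}
\Delta\ln\det(I+S)\le\tfrac14\tr(\widehat L\,\Gt^2)+\tfrac12\tr(KG).
\end{equation}
Equality at $h$ implies $\Gt(h)Z(g)=Z(g)G(h)$ for all $g\in\mathbb C^{n_T}$.
\end{lemma}
The proof is given in Appendix~\ref{app:lap}.

\subsection{Rescaling the symbols}
\begin{lemma}\label{lem:scale}
For real symmetric matrices $S\succeq0$ and $U$,
\[
\ln\det(I+e^{-U/2}Se^{-U/2})\ge\ln\det(I+S)-\tr\big(US(I+S)^{-1}\big).
\]
\end{lemma}
\begin{IEEEproof}
Expand $\det(I+e^{-sU/2}Se^{-sU/2})$ in principal minors in an eigenbasis of $U$. The result is a nonnegative combination of exponentials in $s$, so its logarithm is convex. The claim is the tangent inequality at $s=0$.
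\end{IEEEproof}

\subsection{A maximum principle}
Let $\mathcal C$ be a finite-dimensional real vector space of real-linear maps $h\mapsto Z(h)$, whose values are real or complex matrices with $q$ rows. For Gaussian $h$, define
\[
F(Z)=\frac1q\E\ln\det(I+ZZ^H),\qquad \Psi(Z)=\frac1q\E\tr(I-\Gt),\qquad \mu(Z)=\frac1q\E\|Z\|^2 .
\]
For a fixed $r$, the scalar counterparts of $\Psi$ and of the derivative of $F+\Psi$ are
\[
\psi(\mu)=\mu C_r'(\mu)=\E\frac{\mu g_r}{1+\mu g_r},\qquad
e(\mu)=\mu(C_r+\psi)'(\mu)=1-\E\frac1{(1+\mu g_r)^2}.
\]
Integration by parts gives $\E[(g_r-1)f(g_r)]=\frac1r\E[g_rf'(g_r)]$. With $f(g)=1/(1+\mu g)$, this becomes
\begin{equation}\label{eq:stein}
\psi=\mu\Big(1-\psi-\frac{e-\psi}r\Big).
\end{equation}

\begin{lemma}\label{lem:max}
Suppose that $F(Z_0)>C_r(\mu(Z_0))$ for some $Z_0\in\mathcal C$. Then there are $Z\in\mathcal C$ with $\mu=\mu(Z)>0$ and numbers $\lambda$ and $\eta\ge0$ such that
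\begin{enumerate}
\item[(i)] $Z$ is a stationary point of $F+\Psi-\lambda\mu(\cdot)$ on $\mathcal C$, and $\lambda\mu\ge e(\mu)$;
\item[(ii)] $F(Z')\le F(Z)+\eta$ for all $Z'\in\mathcal C$ with $\mu(Z')\le\mu$;
\item[(iii)] $\Psi(Z)>\psi(\mu)+\eta$.
\end{enumerate}
\end{lemma}
The proof is given in Appendix~\ref{app:max}.

The reason for working with $F+\Psi$ is that its gradient contains the squared resolvents that appear in the Laplacian. Indeed, $f(s)=\ln(1+s)+s/(1+s)$ satisfies $sf'(s)=1-(1+s)^{-2}$. For Hermitian $\Lambda$, differentiating along $(I+t\Lambda)Z$ or $Z(I+t\Lambda)$ therefore turns (i) into
\begin{align}
\E\tr\Lambda(I-\Gt^2)&=\lambda\,\E\tr\Lambda ZZ^H&&\text{if }\Lambda Z\in\mathcal C,\label{eq:left}\\
\E\tr\Lambda(I-G^2)&=\lambda\,\E\tr\Lambda Z^HZ&&\text{if }Z\Lambda\in\mathcal C.\label{eq:right}
\end{align}

\section{Performance analysis}\label{sec:perf}
\subsection{Optimality of the QSTBC}
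We call $h$ \emph{isotropic} if its distribution is unitarily invariant and $0<\E\|h\|^2<\infty$.

\begin{theorem}\label{th:bal}
Let $n_R=1$ and $n_T\ge2$, and let $h$ be isotropic. Every balanced rate-one code satisfies
\begin{equation}\label{eq:main}
\E\MI\le\E\ln\Big(1+\frac\rho2\big(|h^1|^2+|h^2|^2\big)\Big).
\end{equation}
For Rayleigh fading, the right side is $C_2(\rho)$. Equality holds if and only if there are a real orthogonal matrix $V$ and orthogonal projections $\Pi_1,\dots,\Pi_d$ of rank two such that
\begin{equation}\label{eq:eq}
V^TS(h)V=\frac\rho2\operatorname{diag}\big(\|\Pi_1h\|^2,\dots,\|\Pi_dh\|^2\big)\quad\text{for all }h.
\end{equation}
\end{theorem}
The proof is given in Appendix~\ref{app:bal}.

\begin{remark}
By~\eqref{eq:Q}, the QSTBC attains~\eqref{eq:main}. By~\eqref{eq:eq}, every optimal balanced code can be detected symbol by symbol after a fixed rotation, although the theorem places no restriction on the detector. Moreover, a single balanced code is optimal at all SNR values and for all isotropic fading laws.
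\end{remark}

The next result allows the symbols and the time slots to carry arbitrary powers.

\begin{theorem}\label{th:sc}
Let $n_R=1$. Every self-conjugate rate-one code satisfies $\E\MI\le C_2(\rho)$.
\end{theorem}
The proof is given in Appendix~\ref{app:sc}.

\subsection{Arbitrary codes and one receive antenna}
\begin{theorem}\label{th:all}
Let $n_R=1$, and let $n_T$ and $T$ be arbitrary. Every linear code of rate $R\ge1/2$ satisfies
\[
\E\MI\le C_{6R}(\rho).
\]
Every complex-linear code of rate one satisfies $\E\MI\le C_1(\rho)$.
\end{theorem}
The proof is given in Appendix~\ref{app:all}.

\begin{remark}
For integer $R$, placing $R$ Alamouti blocks side by side achieves $C_{2R}(\rho)$~\cite{SH}. Thus the best rate-$R$ code is worth between $2R$ and $6R$ transmit antennas, however many more are available. The second bound is attained by a single antenna, so any ergodic gain at rate one requires conjugation.
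\end{remark}

\subsection{Arbitrary codes and several receive antennas}
Put $\ell(v)=v-1-\ln v$ and
\[
\Xi(v)=R\ln\Big(1+\frac{\rho n_R}Rv\Big)+n_R\,\ell(v),\qquad \Xi^*=\min_{v>0}\Xi(v).
\]
The value $\Xi^*$ is the large-system capacity formula of Verd\'u and Shamai~\cite{VS} for $R$ inputs and $n_R$ outputs. For integer $R$, let $C_{R,n_R}(\rho)$ be the ergodic capacity of the $R\times n_R$ channel.

\begin{theorem}\label{th:mimo}
For all $n_T$, $n_R$, $T$ and $\rho$, every linear code of rate $R$ satisfies
\[
\E\MI\le\Xi^*+\tfrac32+\tfrac12\ln n_R .
\]
For integer $R$, we have $\Xi^*\le C_{R,n_R}(\rho)$. Hence, for $n_T\ge R$, the supremum of $\E\MI$ over all linear codes of rate $R$ lies between $C_{R,n_R}(\rho)$ and $C_{R,n_R}(\rho)+\frac32+\frac12\ln n_R$.
\end{theorem}
The proof is given in Appendix~\ref{app:mimo}.

\begin{example}
The rate $R=n_R$ is the largest one for which the receiver has as many equations as unknowns. In this case $\Xi^*=n_R(\ln\rho-1)+o(1)$ as $\rho\to\infty$, whereas the channel capacity tends to $n_R\ln(1+\rho)$ as $n_T\to\infty$. For large $n_T$ and high SNR, every such code therefore loses about one nat per receive antenna, up to a total correction of order $\ln n_R$.
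\end{example}

\subsection{Outage and worst-case mutual information}
Let $n_R=1$ and $0<\epsilon<1$. The outage mutual information is $O_\epsilon=\sup\{x:\Pr[\MI<x]\le\epsilon\}$. Markov's inequality gives $O_\epsilon\le\E\MI/(1-\epsilon)$, so all bounds above carry over up to this factor. More can be said for \emph{spatially white} codes, for which $\sum_kA_k^HA_k$ is a multiple of $I$. The QSTBC is spatially white.

\begin{corollary}
Let $n_T=2^n$ with $n\ge1$. For every spatially white rate-one code that is balanced or self-conjugate,
\[
O_\epsilon\le O_\epsilon^{\rm QSTBC}+\sqrt{\frac\rho{2n_T\,\epsilon(1-\epsilon)}} .
\]
\end{corollary}
\begin{IEEEproof}
The derivative of $\MI$ in a direction $g$ is $\frac2d\tr((ZG)^TZ(g))$. We have $\|ZG\|^2=\tr SG^2\le d/4$ and $\|Z(g)\|^2=d\rho\|g\|^2/n_T$. Hence $\|\nabla\MI\|^2\le\rho/n_T$, and the Gaussian Poincar\'e inequality gives $\operatorname{Var}\MI\le\sigma^2:=\rho/(2n_T)$. By Cantelli's inequality,
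\[
\E\MI-\sigma\sqrt{(1-\epsilon)/\epsilon}\le O_\epsilon\le\E\MI+\sigma\sqrt{\epsilon/(1-\epsilon)} .
\]
Apply the upper estimate to the given code and the lower estimate to the QSTBC, and use Theorem~\ref{th:bal} or~\ref{th:sc}.
\end{IEEEproof}

\begin{corollary}
Let $n_T\ge2$, and let $u$ be uniform on the unit sphere of $\mathbb C^{n_T}$. Over all balanced rate-one codes of any delay,
\[
\sup\ \min_{\|h\|^2=n_T}\MI(h)=\E\ln\Big(1+\frac{\rho n_T}2\big(|u^1|^2+|u^2|^2\big)\Big).
\]
\end{corollary}
\begin{IEEEproof}
The minimum is at most the mean over the sphere, so the upper bound follows from Theorem~\ref{th:bal}. Conversely, send $m$ successive Alamouti blocks over independent, uniformly drawn pairs of orthonormal beams, as in~\cite{DE}. Every realization of this code is balanced. By the law of large numbers and equicontinuity, $\MI(h)$ converges almost surely to the right side as $m\to\infty$, uniformly on the sphere.
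\end{IEEEproof}

\subsection{Numerical values}
As $n_T\to\infty$, the capacity with one receive antenna tends to $\ln(1+\rho)$. The high-SNR limit of $\ln(1+\rho)-C_r(\rho)$ is $\ln r-\Gamma'(r)/\Gamma(r)$. This gives the following losses at rate one.
\begin{center}
\begin{tabular}{lcc}
\hline
Class of codes & Best $\E\MI$ & Loss at high SNR (bit)\\ \hline
complex-linear & $C_1$ & $0.833$\\
balanced or self-conjugate & $C_2$ & $0.390$\\
all linear codes & between $C_2$ and $C_6$ & between $0.123$ and $0.391$\\ \hline
\end{tabular}
\end{center}
The variable $g_6$ is the mean of three independent copies of $g_2$, and $s/(1+s)$ is concave. Hence $C_6-C_2$ increases with $\rho$, and it stays below its limit of less than $0.27$ bit.

\section{Conclusion}\label{sec:concl}
We have bounded the mutual information of linear space-time block codes in terms of their symbol rate, independently of the delay and of the number of transmit antennas. With one receive antenna, the QSTBC is exactly optimal among balanced and among self-conjugate rate-one codes. In the balanced class, the structure of its equivalent channel characterizes the optimum. A loss remains for every rate-one code when there are more than six transmit antennas. With several receive antennas, the best code is within a logarithmic term of spatial multiplexing.

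It remains open whether some rate-one code outside the three classes of Section~\ref{sec:codes} exceeds $C_2(\rho)$. The obstacle in our argument is the term containing $\operatorname{Im}K$ in~\eqref{eq:anti} below.

\appendices
\section{Proof of Lemma~\ref{lem:lap}}\label{app:lap}
Let $J=\left[\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right]$, so that $Z(ih)=JZ(h)$. Let $E_a$ be the value of $Z$ at the $a$th unit vector, and let $\mathcal E$ be the list of the $2n_T$ matrices $E_a$ and $JE_a$. Direct multiplication gives
\[
\sum_{E\in\mathcal E}EE^T=\widehat L,\qquad \sum_aE_a^TE_a=\operatorname{Re}K,\qquad \sum_aE_a^TJE_a=-\operatorname{Im}K .
\]
Put $M=ZG$. Since $\Gt=I-ZGZ^T$, the second derivative of $\ln\det(I+Z^TZ)$ in a direction $E$ equals
\[
2\tr(GE^TE)-\tr\big[(G(E^TZ+Z^TE))^2\big]=2\tr(E^T\Gt EG)-2\tr\big[(EM^T)^2\big].
\]
With $W_a=E_aM^T$, we obtain
\begin{equation}\label{eq:split}
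\Delta\ln\det(I+S)=\frac12\sum_{E\in\mathcal E}\tr(E^T\Gt EG)-\frac12\sum_a\big(\tr[W_a^2]+\tr[(JW_a)^2]\big).
\end{equation}

For the first sum we use
\[
2\tr(E^T\Gt EG)=\|\Gt E\|^2+\|EG\|^2-\|\Gt E-EG\|^2 .
\]
Hence the first term of~\eqref{eq:split} is at most $\frac14\tr(\widehat L\Gt^2)+\frac12\tr(KG^2)$. Equality holds only if $\Gt E=EG$ for all $E\in\mathcal E$, and these matrices span all $Z(g)$ over the reals.

For the second sum put $W_a^-=(W_a+JW_aJ)/2$. Then $JW_a^-J=W_a^-$, and therefore
\[
\tfrac12\big(\tr[W_a^2]+\tr[(JW_a)^2]\big)=\tr(W_aW_a^-)=\tr[(W_a^-)^2]\ge-\|W_a^-\|^2 .
\]
Moreover,
\begin{align}
\sum_a\|W_a^-\|^2&=\frac12\sum_a\big(\|W_a\|^2+\tr(W_a^TJW_aJ)\big)\nonumber\\
&=\frac12\tr\big(M(\operatorname{Re}K)M^T\big)-\frac12\tr\big(M(\operatorname{Im}K)M^TJ\big).\label{eq:anti}
\end{align}
Since $K$ is real and $M^TM=G-G^2$, this equals $\frac12\tr K(G-G^2)$. Adding the two bounds gives~\eqref{eq:lap}. \hfill$\blacksquare$

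\section{Proof of Lemma~\ref{lem:max}}\label{app:max}
Put $v=C_r+\psi$. Since $\frac{d}{dt}[tF(\sqrt tZ)]=(F+\Psi)(\sqrt tZ)$, we have
\begin{equation}\label{eq:int}
F(Z)=\int_0^1(F+\Psi)(\sqrt tZ)\,dt,\qquad C_r(\mu)=\int_0^1v(t\mu)\,dt .
\end{equation}
The hypothesis thus implies that $F+\Psi>v\circ\mu$ somewhere on $\mathcal C$. For small $\varepsilon>0$, it follows that
\[
\delta=\sup_{Z\in\mathcal C}\big[F(Z)+\Psi(Z)-v(\mu(Z))-\varepsilon\mu(Z)\big]>0 .
\]
By Jensen's inequality, $F+\Psi\le\ln(1+\mu)+1$. Furthermore, $v\ge0$ and $\mu$ is a positive definite quadratic form. Hence the supremum is attained at some $Z$, and $Z\ne0$ because $\delta>0$. Let $\mu=\mu(Z)$. Statement (i) holds with $\lambda=v'(\mu)+\varepsilon$.

By~\eqref{eq:int} and the definition of $\delta$, every $Z'\in\mathcal C$ satisfies
\[
F(Z')\le C_r(\mu(Z'))+\tfrac12\varepsilon\mu(Z')+\delta .
\]
The right side increases with $\mu(Z')$. So (ii) holds with $\eta=C_r(\mu)+\frac12\varepsilon\mu+\delta-F(Z)\ge0$. Finally,
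\[
\Psi(Z)=v(\mu)+\varepsilon\mu+\delta-F(Z)=\psi(\mu)+\eta+\tfrac12\varepsilon\mu,
\]
which is (iii). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:bal}}\label{app:bal}
Rescaling $h$, we may assume $\rho=1$. Since $d=2T$, the matrix $Z$ is square and $\tr\Gt^2=\tr G^2$. Lemma~\ref{lem:lap} gives
\begin{equation}\label{eq:lapbal}
\Delta\MI\le\frac1{2d}\tr(G+G^2).
\end{equation}
Let $m(t)$ be the mean of $\MI$ over the sphere $\|h\|^2=t$, and put $\varphi=tm'$. Since $S$ is homogeneous of degree two, the means of $\frac1d\tr G$ and $\frac1d\tr G^2$ over this sphere are $1-\varphi$ and $1-\varphi-t\varphi'$. By the radial form of the Laplacian, the mean of $\Delta\MI$ is $tm''+n_Tm'=\varphi'+(n_T-1)\varphi/t$. Thus
\begin{equation}\label{eq:ode}
\Big(1+\frac t2\Big)\varphi'+\Big(1+\frac{n_T-1}t\Big)\varphi\le1 .
\end{equation}
Now let $s=(|h^1|^2+|h^2|^2)/2$. One computes
\[
\Delta\ln(1+s)=\tfrac12\big[(1+s)^{-1}+(1+s)^{-2}\big].
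\]
Hence the corresponding functions $m_0$ and $\varphi_0$ of $\ln(1+s)$ satisfy~\eqref{eq:ode} with equality. It follows that
\[
t^{n_T-1}(2+t)^{3-n_T}\big(\varphi(t)-\varphi_0(t)\big)
\]
is nonincreasing. It vanishes at $t=0$, so $\varphi\le\varphi_0$. As $m(0)=m_0(0)=0$, we obtain $m\le m_0$. Averaging over $t=\|h\|^2$ proves~\eqref{eq:main}.

Clearly~\eqref{eq:eq} implies equality. Conversely, equality implies $m(t_0)=m_0(t_0)$ for some $t_0>0$, and hence $\varphi=\varphi_0$ on $(0,t_0]$. By continuity, \eqref{eq:lapbal} is then an equality on the ball $\|h\|^2\le t_0$. Lemma~\ref{lem:lap} and homogeneity give
\[
Z(g)S(h)=Z(h)Z(h)^TZ(g)\quad\text{for all }g,h .
\]
Therefore $S(g)S(h)=Z(g)^TZ(h)Z(h)^TZ(g)$ is symmetric, so all matrices $S(h)$ commute. Let the real orthogonal matrix $V$ diagonalize them. The diagonal entries are $h^HD_kh$, where $D_k=\tilde A_k^H\tilde A_k\succeq0$ and $\tilde A_k=\sum_lV_{lk}A_l$. Since $K=I$, we have $\tr D_k=1$.

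Let $\tr D=1$. Up to factors that depend only on $n_T$, the second and third moments of $u^HDu$ on the unit sphere are $1+\tr D^2$ and $1+3\tr D^2+2\tr D^3$. Comparing the coefficients of $t^2$ and $t^3$ in $m=m_0$ yields
\[
\frac1d\sum_k\tr D_k^2=\frac12,\qquad\frac1d\sum_k\tr D_k^3=\frac14 .
\]
Hence $\sum_k\tr D_k(D_k-\frac12I)^2=0$, and all eigenvalues of $D_k$ are $0$ or $\frac12$. So $2D_k$ is a projection of rank two. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:sc}}\label{app:sc}
Fix $T$, $n_T$, $P$ and $Q$, and put $q=d=2T$. Let $\mathcal C$ consist of the maps $Z$ of all codes with $\overline{A_k}=PA_kQ$. On $\mathcal C$ we have $F=\E\MI$ and $\mu=\rho$. We need three properties.
\begin{itemize}
\item $K$ is real, because $\overline{\tr A_k^HA_l}=\tr(Q^HA_k^HA_lQ)=\tr A_k^HA_l$.
\item $\mathcal C$ is closed under right multiplication by real $d\times d$ matrices.
\item $\widehat LZ\in\mathcal C$, because $\overline L=PLP^H$ gives $\overline{LA_k}=P(LA_k)Q$.
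\end{itemize}
Suppose that the theorem fails. Take $Z$, $\mu$, $\lambda$ and $\eta$ from Lemma~\ref{lem:max} with $r=2$, and abbreviate $\Psi=\Psi(Z)$, $\psi=\psi(\mu)$ and $e=e(\mu)$.

For $f=\ln\det(I+S)$, Gaussian integration by parts gives $\E\Delta f=\frac12\E[h\cdot\nabla f]=\E\tr SG=q\Psi$. By Lemma~\ref{lem:lap},
\begin{equation}\label{eq:sc1}
q\Psi\le\tfrac14\E\tr\widehat L\Gt^2+\tfrac12\E\tr KG .
\end{equation}

For the first term, use~\eqref{eq:left} with $\Lambda=\widehat L$. We have $\E ZZ^T=\widehat L/2$ and $\tr\widehat L=2q\mu$, so $\tr\widehat L^2\ge4q\mu^2$. Therefore
\begin{equation}\label{eq:sc2}
\E\tr\widehat L\Gt^2=2q\mu-\tfrac\lambda2\tr\widehat L^2\le2q\mu(1-\lambda\mu)\le2q\mu(1-e).
\end{equation}

For the second term, put $U=K/\mu-I$, which has trace zero, and $Z'=Ze^{-U/2}\in\mathcal C$. Since $x\exp(1-x)\le1$, we have $\mu(Z')=\frac1q\tr(Ke^{-U})\le\mu$. Lemma~\ref{lem:scale} and property (ii) give
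\[
\tfrac1q\E\tr UG\le F(Z')-F(Z)\le\eta .
\]
As $\frac1q\E\tr G=1-\Psi$, this means
\begin{equation}\label{eq:sc3}
\E\tr KG\le q\mu(1-\Psi+\eta).
\end{equation}

Combining \eqref{eq:sc1}--\eqref{eq:sc3}, and then using~\eqref{eq:stein} with $r=2$, we find
\[
\Big(1+\frac\mu2\Big)\Psi\le\mu\Big(1-\frac e2\Big)+\frac\mu2\eta=\Big(1+\frac\mu2\Big)\psi+\frac\mu2\eta .
\]
Thus $\Psi\le\psi+\eta$, which contradicts (iii). \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:all}}\label{app:all}
We first prove the following claim. Let $\mathcal C$ be the space of all complex-linear maps $Z(h)=\sum_ah^aZ_a$ into $q\times\gamma q$ matrices, where $\gamma\ge1$. Then $F\le C_r(\mu)$ on $\mathcal C$ for $r=3\gamma$, and also for $r=1$ if $\gamma=1$.

Suppose not, and take $Z$ from Lemma~\ref{lem:max}. Put $K_0=\sum_aZ_a^HZ_a$ and $L_0=\sum_aZ_aZ_a^H$. Both have trace $q\mu$, so $\tr K_0^2\ge q\mu^2/\gamma$ and $\tr L_0^2\ge q\mu^2$. Equations~\eqref{eq:right} and~\eqref{eq:left} with $\Lambda=K_0$ and $\Lambda=L_0$ give
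\[
\E\tr K_0G^2\le q\mu(1-e/\gamma),\qquad \E\tr L_0\Gt^2\le q\mu(1-e).
\]
We have $\partial(ZG)/\partial h^a=\Gt Z_aG$ and $\E[\overline{h^a}f]=\E[\partial f/\partial h^a]$. Hence
\begin{equation}\label{eq:hol}
q\Psi=\E\tr Z^HZG=\sum_a\E\tr(Z_a^H\Gt Z_aG).
\end{equation}
The Cauchy--Schwarz inequality now yields $\Psi^2\le\mu^2(1-e)(1-e/\gamma)$. To contradict (iii), it suffices to show that
\begin{equation}\label{eq:super}
\psi^2\ge\mu^2(1-e)(1-e/\gamma).
\end{equation}

Put $y=1-e=\E(1+\mu g_r)^{-2}$, $n=e-\psi=\E[\mu g_r(1+\mu g_r)^{-2}]$ and $\theta=1-1/r$. By~\eqref{eq:stein}, $\psi=\mu(y+\theta n)$, and so $1=y+n+\mu y+\mu\theta n$. Using this identity,
\begin{align*}
\frac{\gamma\psi^2}{\mu^2}-y(\gamma-1+y)
&=\gamma(y+\theta n)^2-y^2-(\gamma-1)y(y+n+\mu y+\mu\theta n)\\
&=y\big[2\gamma\theta n-(\gamma-1)(n+\mu y)\big]+\theta n\big[\gamma\theta n-(\gamma-1)\mu y\big].
\end{align*}
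For $\gamma=r=1$, both brackets vanish. Now let $r=3\gamma$. The ratio $x=n/(\mu y)$ is the mean of $g_r$ after reweighting by $(1+\mu g)^{-2}$. This weight is decreasing, so $x\le1$. It is also $g^{-2}$ times an increasing function, so $x\ge\E g_r^{-1}/\E g_r^{-2}=1-2/r$. Consequently,
\[
\gamma\theta x\ge\gamma(1-1/r)(1-2/r)\ge\gamma-1 .
\]
This gives $\gamma\theta n\ge(\gamma-1)\mu y\ge(\gamma-1)n$, so both brackets are nonnegative. We have proved~\eqref{eq:super} and the claim.

For an arbitrary code, $S=\frac12(B^HB+\overline{B^HB})$. By Fischer's determinant inequality,
\[
\det(I+S)=\det\begin{bmatrix}I+\frac12BB^H&\frac12BB^T\\ \frac12\overline BB^H&I+\frac12\overline{BB^H}\end{bmatrix}\le\det\big(I+\tfrac12BB^H\big)^2 .
\]
Apply the claim to $B/\sqrt2$, for which $q=T$, $\gamma=2R$ and $\mu=\rho$. This proves the first statement.

For a complex-linear rate-one code, $\frac12BB^H=B'B'^H$, where $B'$ is the $T\times T$ matrix of the odd columns of $B$. The claim with $\gamma=r=1$ proves the second statement. \hfill$\blacksquare$

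\section{Proof of Theorem~\ref{th:mimo}}\label{app:mimo}
Fix $T$, $d$ and $n_T$. In this appendix write $q=2T$, $N=n_R$, $a=\rho/R$ and $\mathcal H=\sum_{j=1}^N1/j\le1+\ln N$. Put
\[
\Sigma_n=\sum_{j\le n}S(h_j),\qquad G_n=(I+\Sigma_n)^{-1},\qquad f_n=\E\ln\det(I+\Sigma_n).
\]
Let $w_n(a)$ be the supremum of $f_n/q$ over all codes with $\tr K\le ad$. We have to bound $w_N(a)$. Note that $w_0=0$, and that $w_n(a)\le R\ln(1+na)$ by Jensen's inequality. For symmetric $q\times q$ matrices $D\succ-I$ and $\sigma>0$, we use the tangent bound
\begin{equation}\label{eq:tan}
\ln\det(I+D)\le\sigma\tr D+q\,\ell(\sigma).
\end{equation}

\emph{Removing a receive antenna.} Let $\theta>0$. By~\eqref{eq:tan} with $\sigma=n\theta$ and the exchangeability of the $h_j$,
\[
f_{n-1}-f_n=\E\ln\det\big(I-Z(h_n)G_nZ(h_n)^T\big)\le-\theta\,\E\tr\Sigma_nG_n+q\,\ell(n\theta).
\]
Lemma~\ref{lem:scale} with $U=\theta I$ gives
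\begin{equation}\label{eq:down}
w_{n-1}(a)\le w_n(ae^{-\theta})+\ell(n\theta).
\end{equation}

\emph{Adding a receive antenna.} Let $0<\theta\le1$, $\sigma=\theta/a$ and $U=\sigma\operatorname{Re}K$. By~\eqref{eq:tan} and independence,
\[
f_n-f_{n-1}=\E\ln\det\big(I+Z(h_n)G_{n-1}Z(h_n)^T\big)\le\E\tr UG_{n-1}+q\,\ell(\sigma).
\]
By Lemma~\ref{lem:scale}, $f_{n-1}+\E\tr UG_{n-1}\le f'_{n-1}+\tr U$, where $f'_{n-1}$ belongs to the code $Ze^{-U/2}$. Here $\tr U\le\theta d$. The function $k\exp(-\sigma k)$ is concave on $[0,1/\sigma]$ and decreasing beyond. Its tangent at $k=a\le1/\sigma$ therefore has nonnegative slope and lies above it for all $k\ge0$. So the new code has total power at most $dae^{-\theta}$, and
\begin{equation}\label{eq:up}
w_n(a)\le w_{n-1}(ae^{-\theta})+R\theta+\ell(\theta/a).
\end{equation}

We now show that
\begin{equation}\label{eq:either}
w_N(a)\le\Xi(v)+\mathcal H/2\qquad\text{if }\ 1/N\le v\le1\ \text{ or }\ 0<v\le1/a .
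\end{equation}

First let $1/N\le v\le1$, and put $c=N(1-v)\le N-1$. Apply~\eqref{eq:down} for $n=N+1,\dots,m$ with $\theta_n=\int_{n-1}^n dx/(x-c)$. The final power parameter is $aNv/(m-c)$. Letting $m\to\infty$ and using Jensen's bound on $w_m$, we get
\[
w_N(a)\le R\ln(1+aNv)+\sum_{n>N}\ell(n\theta_n).
\]
Since $\ell$ is convex, $\ell(n\theta_n)\le\int_{n-1}^n\ell\big(\frac n{x-c}\big)dx$. For $n-1\le x\le n$,
\[
\ell\Big(\frac n{x-c}\Big)-\ell\Big(\frac x{x-c}\Big)=\frac{n-x}{x-c}-\ln\frac nx\le(n-x)\Big(\frac1{n-N}-\frac1n\Big).
\]
Integrated over $x$ and summed over $n>N$, the right side gives $\mathcal H/2$. The function $\ell(x/(x-c))$ has the primitive $x\ln(1-c/x)$, so its integral over $[N,\infty)$ is $N\ell(v)$. This proves the first case.

Next let $v\le1/a$, and put $b=1/(av)\ge1$. Apply~\eqref{eq:up} $N$ times, with $\theta_j=\ln(1+\frac1{b+j})$ for $j=0,\dots,N-1$. The successive power parameters are $a_j=ab/(b+j)$, and $\sum_j\theta_j=\ln(1+aNv)$. Furthermore, $\theta_j/a_j=v\kappa_j$ with $\kappa_j=(b+j)\theta_j$. From $2u/(2+u)\le\ln(1+u)\le u$ we get $\kappa_j\le1$ and $-\ln\kappa_j\le\frac1{2(j+1)}$. Thus $\ell(v\kappa_j)\le\ell(v)+\frac1{2(j+1)}$, which proves the second case.

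The minimizer $v^*$ of $\Xi$ satisfies $v^*\le1$. Hence~\eqref{eq:either} applies to $v^*$ unless $1/a<v^*<1/N$. In that case, if $R\le N$,
\[
\Xi(1/N)-\Xi(v^*)\le(R-N)\ln\frac1{Nv^*}+1\le1 .
\]
If $R\ge N$, then with $x=av^*>1$,
\[
\Xi(1/a)-\Xi(v^*)\le N\ln\frac{(1+N)x}{1+Nx}\le N\ln\Big(1+\frac1N\Big)\le1 .
\]
In all cases $w_N(a)\le\Xi^*+1+\mathcal H/2$, which proves the upper bound.

Finally, let $R$ be an integer, let $H$ be $R\times N$, and put $\xi=\tr(I-(I+aHH^H)^{-1})$. Then $a\frac d{da}C_{R,N}=\E\xi$. The identity~\eqref{eq:hol} for $Z=\sqrt aH$ and Jensen's inequality give
\[
\E\xi=a\,\E[(R-\xi)(N-\xi)]\ge a(R-\E\xi)(N-\E\xi).
\]
On the other hand, the equation $\Xi'(v^*)=0$ shows that
\[
c^*:=a\frac{d\Xi^*}{da}=\frac{RaNv^*}{1+aNv^*}=N(1-v^*),
\]
and hence $c^*=a(R-c^*)(N-c^*)$. Both $\E\xi$ and $c^*$ lie in $[0,\min(R,N)]$, where $x-a(R-x)(N-x)$ is increasing. So $\E\xi\ge c^*$. Integrating from $a=0$ gives $C_{R,N}\ge\Xi^*$. Spatial multiplexing over $R$ antennas is a linear code of rate $R$ that achieves $C_{R,N}$. \hfill$\blacksquare$

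\end{document}
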